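\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hc}{\mathrm{H}_c}
\newcommand{\Rgc}{\mathrm{R}\Gamma_c}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\sm}{\smallsetminus}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

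\begin{document}

\title{Coxeter orbits and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the Deligne-Lusztig variety of a Coxeter element of a finite reductive group in characteristic $p$. When $p$ is good, we prove that the cohomology of $X$ with coefficients in $\mathbb{Z}_\ell$ is torsion-free for every prime $\ell\neq p$. When $p$ is bad, we prove it for every $\ell\neq p$ that does not divide the order of the Coxeter torus.
\end{abstract}

\section*{Introduction}

Let $\G$ be a connected reductive group over $\overline{\mathbb{F}}_p$, let $F$ be the Frobenius endomorphism of an $\mathbb{F}_q$-structure, and put $G=\G^F$. A Coxeter element $c$ of $(W,F)$ defines a Deligne-Lusztig variety $X=X(c)$ and a Galois covering $Y=Y(\dot c)\to X$, whose group is the Coxeter torus $T_c$. Lusztig determined the rational $\ell$-adic cohomology of $X$ in \cite{Lu1}. To use this in modular representation theory one needs to know whether the integral cohomology has torsion.

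The absence of torsion is known in relative rank one, and for split groups of type A by Bonnaf\'e and Rouquier \cite{BR2}. For the other types it is known for two kinds of primes.
\begin{itemize}
\item \emph{Primes not dividing $|G|$}, by Dudas \cite[\S2.3]{Du2}.
\item \emph{Coxeter primes}, for which $\ell\nmid|W^F|$ and the order of $q$ modulo $\ell$ is the Coxeter number. Let $\Lambda$ be a large finite extension of $\mathbb{Z}_\ell$, and let $b$ and $b'$ be the principal block idempotents of $\Lambda G$ and $\Lambda T_c$. The main theorem of \cite{Du2} says that $b\Hc^i(Y,\Lambda)b'$ is torsion-free for quasi-simple groups not of type E$_7$ or E$_8$. These two types follow from the work of Dudas and Rouquier \cite{DR}.
\end{itemize}
In the second case the Sylow $\ell$-subgroups are cyclic, and the proof uses the shape of the Brauer tree. The purpose of this paper is to treat all primes.

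\begin{thm2}
Let $\ell\neq p$ be a prime. Assume that $p$ is good for $\G$, or that $\ell$ does not divide $|T_c|$. Then the groups $\Hc^i(X,\mathbb{Z}_\ell)$ are torsion-free.
\end{thm2}

In good characteristic there is thus no condition on $\ell$, on $q$ or on the type. The prime $\ell$ may be bad, and the defect groups may be non-abelian. As a consequence, the conclusion of the main theorem of \cite{Du2} extends to every $\ell\neq p$ prime to $|T_c|$, and in types F$_4$ and E$_8$ to every $\ell\neq p$ (Corollary \ref{cor:Y}). We do not obtain the same statement for $Y$ at the remaining divisors of $|T_c|$; see Remark \ref{rmk:open}.

\smallskip

The proof is by induction on the rank. Dudas observed in \cite{Du2} that the torsion is then cuspidal, and he computed the contribution of certain partial Gelfand-Graev modules. We extend that computation to a class of characters of unipotent radicals which we call \emph{free}. None of them can occur in the torsion, and this is much stronger than cuspidality. Using generalised Gelfand-Graev representations, we show that a simple module with this property exists in only ten types of rank at least two, and that it is then a quotient of one specific projective module $P$. Finally we compute $\Hom(P,\Hc^\bullet(X,\Lambda))$ and find that it is torsion-free. No decomposition numbers are needed.

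Generalised Gelfand-Graev representations were first applied to this torsion problem in Dudas' thesis \cite{Du1}, and to cuspidal Brauer characters by Geck and Malle \cite{GM1}. The module $P$ is one of the tilting representations of Eteve \cite{Et1} and Zhu \cite{Zh}. We also rely on two recent preprints of Eteve: \cite{Et2} for the vanishing of self-extensions of $\Rgc(Y)$, and \cite{Et3}, which is used only for bad $p$. Unipotent quotients of the compactification of $X$ have recently been studied by Muller \cite{Mu}; here the open part described by Lusztig is enough.

\smallskip

Section \ref{sec1} fixes the notation and states the results that we quote. Section \ref{sec2} gives two restrictions on the torsion, coming from free characters and from $P$. Section \ref{sec3} shows that no simple module satisfies both.

\section{Preliminaries}\label{sec1}

\subsection{Notation}

We write $H=\mathbf{H}^F$ for an $F$-stable subgroup $\mathbf{H}$. We fix an $\ell$-modular system $(K,\Lambda,k)$, as large as needed, and a non-trivial character $\psi:\mathbb{F}_q\to\Lambda^\times$.

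Deligne-Lusztig varieties are defined with respect to an $F$-stable Borel pair $\mathbf{T}\subset\B$. We denote by $\U$ the unipotent radical of the \emph{opposite} Borel subgroup, and we call its roots positive. Simple roots are numbered as in Bourbaki. A \emph{node} is an $F$-orbit of simple roots, and two nodes are adjacent if they contain non-orthogonal roots. Let $S$ be the set of nodes, let $r=|S|$, and let $\delta$ be the order of $F$ on the simple roots. We order $S$ and choose a root $\alpha_s$ in each node $s$. For $I\subset S$, let $c_I$ be the ordered product of the reflections in the $\alpha_s$ with $s\in I$. Thus $c=c_S$.

Let $\bL_I$ be the standard Levi subgroup attached to $I$, and put $\V_I=\U\cap\bL_I$. Let $\U_I\subset\U$ and $\U_I^-\subset\B$ be the two corresponding unipotent radicals, and let $\R_I^G$ be Harish-Chandra induction through $L_IU_I^-$. For any $\Lambda G$-module $M$, averaging over $U_I$ is an isomorphism $M^{U_I^-}\to M^{U_I}$ by \cite{DD,HL}. We use it to identify
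\begin{equation}\label{eq:adj}
\RHom_G(\R_I^GN,M)=\RHom_{L_I}(N,M^{U_I}).
\end{equation}
These identifications are transitive in $I$.

Let $Y_I\to X_I$ be the varieties of $\bL_I$ attached to $c_I$, with Galois group $T_{c_I}$. Then $X(c_I)=G\times_{L_IU_I^-}X_I$, and the closure of $X$ is $\overline X=\bigsqcup_I X(c_I)$. We put
\[
C_I=\Rgc(X_I,\Lambda),\qquad D_I=\Rgc\big(Y_I/(T_{c_I})_{\ell'},\Lambda\big),
\]
and we write $\pi_I:D_I\to C_I$ for the trace map. The index is omitted when $I=S$. The complex $D$ is perfect over $\Lambda G$ and over $\Lambda T_\ell$, where $T_\ell=(T_c)_\ell$, and $C=D\otimes^{\mathrm L}_{\Lambda T_\ell}\Lambda$. Moreover $D$ is the part of $\Rgc(Y,\Lambda)$ that lies in the unipotent blocks \cite[\S9]{BR1}.

\subsection{Review of Coxeter varieties}

The variety $X$ is smooth, irreducible and affine of dimension $r$. It depends only on the adjoint group. Changing $c$ changes $X$ and $Y$ by $G$-equivariant universal homeomorphisms, and does not affect the action of $F^\delta$ on the cohomology of $X$. If $S$ is disconnected, then $X$ is the product of the varieties of its components. Each of these is the Coxeter variety of a simple group over some $\mathbb{F}_{q^d}$.

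Put $\sigma(x)=\prod_s u_{\alpha_s}(x_s)$ for $x\in\mathbb{A}^S$, and let
\[
Z=\{u\in\U \mid u^{-1}F(u)\in\sigma(\mathbb{A}^S)\}.
\]
By \cite[\S2]{Lu1}, the map $u\mapsto u\B$ identifies $Z$ with an open subset of $\overline X$ containing $X$. The stratum $Z\cap X(c_I)=U_I\times X_I$ is the locus where $x_s\neq0$ exactly for $s\in I$. In particular we view $X_I$ inside $\V_I$.

Write $u=u'v$ with $u'\in\U_I$ and $v\in\V_I$. The equation $u^{-1}F(u)=\sigma(x)$ becomes
\begin{equation}\label{eq:lang}
u'^{-1}F(u')=v\,\sigma(x)F(v)^{-1}.
\end{equation}
Hence $U_I\backslash Z\simeq Z_I\times\mathbb{A}^{S\sm I}$ and
\begin{equation}\label{eq:quot}
U_I\backslash X\simeq X_I\times\Gm^{S\sm I}.
\end{equation}
The projection $U_I\backslash X\to X_I$ is $L_I$-equivariant, and its higher direct images with compact support are constant. The group $L_I$ acts trivially on their fibres. Indeed $V_I$ fixes the coordinates $x_s$, the group $T$ rescales them, and the conjugates of $TV_I$ generate $L_I$. So $C^{U_I}$ has an increasing filtration by complexes of $\Lambda L_I$-modules, with quotients $C_I\otimes \Hc^n(\Gm^{S\sm I})[-n]$. We call it the \emph{Leray filtration}.

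\begin{thm}[{Lusztig \cite[\S\S6--7]{Lu1}}]\label{thm:lu}
Assume that $S$ is connected.
\begin{itemize}
\item[(i)] $F^\delta$ is semisimple on $\Hc^\bullet(X,K)$. Its eigenspaces are pairwise non-isomorphic simple $KG$-modules, and each lies in a single degree.
\item[(ii)] Let $h_0$ be the number of eigenvalues. Then $|X^{F^{\delta m}}|$ is $0$ for $0<m<h_0$, and is $|G|/|T_c|$ for $m=h_0$.
\item[(iii)] The eigenvalues form strings $\mu,q^\delta\mu,\dots,q^{\delta(r-|J|)}\mu$, lying in the degrees $r,\dots,2r-|J|$. There is one string for each $J\subset S$ and each cuspidal constituent of $\Hc^{|J|}(X_J,K)$, and $\mu$ is the eigenvalue of that constituent.
\item[(iv)] For $J\neq\varnothing$, there is such a constituent exactly when $J$ has type ${}^2$\textup{A}$_2$ or one of the types
\begin{equation}\label{eq:list}
\mathrm{B}_2,\ \ \mathrm{D}_4,\ \ {}^3\mathrm{D}_4,\ \ {}^2\mathrm{A}_5,\ \ \mathrm{E}_6,\ \ {}^2\mathrm{E}_6,\ \ \mathrm{E}_7,\ \ \mathrm{G}_2,\ \ \mathrm{F}_4,\ \ \mathrm{E}_8.
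\end{equation}
In the last three types the cuspidal constituents include, respectively, $\mathrm{G}_2[-1]$ and $\mathrm{G}_2[\theta]$; $\mathrm{F}_4[\theta]$ and $\mathrm{F}_4[\mathrm{i}]$; $\mathrm{E}_8[\zeta_5]$ and $\mathrm{E}_8[-\theta]$.
\end{itemize}
\end{thm}

\subsection{Results from the Hecke category}

Let $\cF_I$ be the direct image of $\Lambda$ under $Y(\dot c_I)/(T_{c_I})_{\ell'}\to X(c_I)$. Then $\Rgc(X(c_I),\cF_I)=\R_I^GD_I$.

\begin{thm}[Eteve \cite{Et1}, Zhu \cite{Zh}]\label{thm:tilt}
There is a $G$-equivariant complex of sheaves $\cT$ on $\overline X$ with the following properties.
\begin{itemize}
\item[(i)] The restriction of $\cT$ to $X(c_I)$ is $\cF_I[|I|]$.
\item[(ii)] Let $\cT_I$ be the restriction of $\cT$ to the closure of $X(c_I)$. For $J\subset I$, the $!$-restriction of $\cT_I$ to $X(c_J)$ is $\cF_J[|J|]$.
\item[(iii)] $P=\R\Gamma(\overline X,\cT)$ is a projective $\Lambda G$-module placed in degree $0$.
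\end{itemize}
\end{thm}

Here is how this follows from \cite{Et1}. In the unipotent free monodromic Hecke category, the tilting object of a simple reflection $t$ lies in triangles $\Delta_t\to T_t\to\Delta_1$ and $\nabla_1\to T_t\to\nabla_t$. Take the convolution of the $T_t$ along the word $c_I$. All subwords are reduced, so this convolution is filtered by the $\Delta_{c_J}$ with $J\subset I$, each occurring once, and likewise by the $\nabla_{c_J}$. It is the restriction of the convolution along $c$ to the closure of $\B c_I\B$. Now push forward to Eteve's horocycle stack and pull back to $\G/\B$ along a smooth map. By \cite[\S2.2]{Et1} this gives (i) and (ii). Assertion (iii) is the theorem of \cite{Et1} that tilting representations are projective.

\begin{thm}[Eteve \cite{Et2}]\label{thm:disj}
If $S$ is connected, then $\RHom_{kG}(kD,kD)$ is concentrated in degree $0$.
\end{thm}

This is the first main theorem of \cite{Et2}, which concerns a good $d$-th root of the full twist. We take $d$ to be the Coxeter number of $(W,F)$. Such a root has length $r$ and involves every node, so it is a Coxeter element.

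\section{General results on the torsion}\label{sec2}

\subsection{Free forms}

Let $s$ be a node and put $I=S\sm\{s\}$. The \emph{level} of a root is the sum of its coefficients on the simple roots in $s$. Let $\mathbf{A}_s$ be the quotient of $\U_I$ by the root subgroups of level at least $2$. It is an $\bL_I$-module defined over $\mathbb{F}_q$, with a basis $(e_\beta)$ indexed by the roots of level $1$.

A \emph{form at $s$} is a rational linear form $\lambda$ on $\mathbf{A}_s$. For a $\Lambda G$-module $M$, let $M_\lambda$ be the submodule on which $U_I$ acts by $\psi\circ\lambda$. This functor is exact, because $U_I$ is a $p$-group.

We say that $\lambda$ is \emph{free} if either $\lambda=0$, or there is a choice of $c$ with $s$ coming first such that
\[
\lambda(v\cdot e_{\alpha_s})\neq0\qquad\text{for all }v\in X_I.
\]
The line spanned by $e_{\alpha_s}$ is stable under $\B\cap\bL_I$, so this condition is invariant under $L_I$. We say that a module $M$ is \emph{strongly cuspidal} if $M_\lambda=0$ for every free form $\lambda$ at every node. Taking $\lambda=0$ shows that such a module is cuspidal.

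For $\lambda$ supported on the simple roots, the next lemma is contained in \cite[\S3.2]{Du2}.

\begin{lem}\label{lem:free}
If $\lambda$ is a non-zero free form at $s$, then $\Hc^i(X,\Lambda)_\lambda\simeq\Hc^{i-1}(X_I,\Lambda)$, compatibly with $F^\delta$.
\end{lem}

\begin{proof}
Let $X^+\subset Z$ be the open set where $x_t\neq0$ for all $t\neq s$. As $s$ comes first, the right-hand side of (\ref{eq:lang}) is $v\,u_{\alpha_s}(x_s)v^{-1}$. Hence $\Rgc(X^+,\Lambda)_\lambda$ is the cohomology of $X_I\times\mathbb{A}^1$ with coefficients in the Artin-Schreier sheaf of the function $\pm x_s\lambda(v\cdot e_{\alpha_s})$. This function is a non-zero linear form on each fibre $\mathbb{A}^1$, so the cohomology vanishes. The complement of $X$ in $X^+$ is $U_I\times X_I$, and the $\lambda$-part of its cohomology is $C_I$. The connecting map is the required isomorphism.
\end{proof}

\begin{cor}\label{cor:strong}
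\textup{(i)} If $\Hc^\bullet(X_I,\Lambda)$ is torsion-free for all $I\neq S$, then the torsion of $\Hc^\bullet(X,\Lambda)$ is strongly cuspidal.

\textup{(ii)} If $S$ is connected, every cuspidal constituent $\chi$ of $\Hc^r(X,K)$ is strongly cuspidal.
\end{cor}

\begin{proof}
Assertion (i) follows from (\ref{eq:quot}) and Lemma \ref{lem:free}. For (ii), suppose that $\chi_\lambda\neq0$ for a free form $\lambda\neq0$. Then the eigenvalue of $F^\delta$ on $\chi$ occurs in $\Hc^{r-1}(X_I,K)$. By (\ref{eq:quot}) it also occurs in $\Hc^r(X,K)^{U_I}$. This is impossible, since $\chi$ is the whole eigenspace and is cuspidal.
\end{proof}

An $F$-stable set $\Psi$ of roots of level $1$ is called \emph{free} if every form supported on $\Psi$ is free. For a connected set $J\ni s$, let $\Psi_J$ be the set of roots of $\bL_J$ of level $1$.

\begin{lem}\label{lem:ex}
In \textup{(b)} and \textup{(c)} the simple roots are numbered inside $J$.
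\begin{itemize}
\item[(a)] $\Psi_J$ is free if $J$ has split type $\mathrm{A}$ over some $\mathbb{F}_{q^d}$ and $s$ is an end of $J$.
\item[(b)] $\Psi_J$ is free if $J$ has type ${}^2\mathrm{D}_n$ with $n\geq3$, or type ${}^2\mathrm{A}_4$, and $\alpha_1\in s$.
\item[(c)] $\{\alpha_1,\alpha_1+\alpha_2,\alpha_1+\alpha_2+\alpha_3\}$ is free if $J$ has type $\mathrm{B}_3$ and $s=\{\alpha_1\}$.
\item[(d)] In type $\mathrm{G}_2$, with $s$ long, a form is a binary cubic. It is free if all its roots are rational.
\item[(e)] In type ${}^3\mathrm{D}_4$, with $s=\{\alpha_2\}$, a form is a $2\times2\times2$ tensor. The set $\{\alpha_2\}\cup\{\alpha_2+\alpha_i\}_{i=1,3,4}$ is free. A generic tensor $a_1a_2a_3+b_1b_2b_3$ is free if $F$ fixes both summands.
\end{itemize}
\end{lem}

\begin{proof}
If $\lambda$ is supported on $\Psi_J$, then $\lambda(v\cdot e_{\alpha_s})$ depends only on the image of $v$ in $\V_{J\sm\{s\}}$, and this image lies in $X_{J\sm\{s\}}$. So we may assume that $J=S$. A non-zero form supported on the simple roots in $s$ is free, since the function is then a non-zero constant. In (a), every form is $L_I$-conjugate to one supported on these roots.

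Consider (b) in type ${}^2\mathrm{D}_n$, and (c). Here $\mathbf{A}_s$ is a quadratic space, non-split of dimension $2m$ with $m=n-1$, or of dimension $2m+1$ with $m=2$. Write $\lambda=(y,-)$. If $y$ is isotropic, then $\lambda$ is conjugate to a form supported on $\alpha_1$. So let $y$ be anisotropic, and let $x$ be the line spanned by $v\cdot e_{\alpha_s}$. For a suitable $c_I$, the space $E=x+Fx+\dots+F^{m-1}x$ is totally isotropic of dimension $m$, and $FE\neq E$. If $\lambda(x)=0$, then $E$ and $FE$ lie in $y^\perp$.

In case (b) this is impossible, because $y^\perp$ is non-degenerate of dimension $2m-1$. In case (c), the space $y^\perp$ contains the rational isotropic plane spanned by the two remaining root vectors. It is therefore split of dimension $4$, and $F$ preserves each family of isotropic planes. But $E$ and $FE$ meet in a line, so they belong to different families. This is again impossible.

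In type ${}^2\mathrm{A}_4$, the point $x$ is a point of a Hermitian curve that is not rational over $\mathbb{F}_{q^2}$. An $\mathbb{F}_{q^2}$-rational line meets this curve only in rational points. This completes (b). Assertion (d) holds because $X_I=\mathbb{P}^1\sm\mathbb{P}^1(\mathbb{F}_q)$.

In (e), the function is $\lambda(x\otimes Fx\otimes F^2x)$, where $x\in\mathbb{P}^1$ and $F^3x\neq x$. Suppose that it vanishes at $x$. Applying $F$ gives $\lambda(F^3x\otimes Fx\otimes F^2x)=0$, whence $\lambda(-\otimes Fx\otimes F^2x)=0$. In the first case $\lambda$ is an affine function $a+\sum b_iv_i$ of the coordinates on $\V_I$, and we get $b_1=0$. By rationality all the $b_i$ vanish, and then so does $a$. In the second case we get $a_2(Fx)a_3(F^2x)=0$. The zeros of $a_2$ and $a_3$ are fixed by $F^3$, so $F^3x=x$, a contradiction.
\end{proof}

\subsection{The Frobenius algebra}

Let $I\subset S$ have connected components $I_1,\dots,I_m$, and let $\delta_j$ be the order of $F$ on the simple roots of $I_j$. Let $F_j$ be the endomorphism of $X_I=\prod X_{I_j}$ given by $F^{\delta_j}$ on the $j$-th factor and by the identity on the others. We denote by $\cH_I$ the $\Lambda$-algebra generated by the $F_j$ acting on $\Hc^\bullet(X_I,K)$. It is free over $\Lambda$, and $\cH_I=\bigotimes_j\cH_{I_j}$.

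\begin{prop}\label{prop:frob}
The complex $\RHom_{L_I}(D_I,C_I)$ is concentrated in degree $0$. It is a free $\cH_I$-module of rank one, with basis $\pi_I$.
\end{prop}

\begin{proof}
We may assume that $I=S$, and we may replace $D$ by $\Rgc(Y,\Lambda)$ when computing this complex. The variety $Y$ of the adjoint group is $G_{\mathrm{ad}}\times_GY$, and $G$ acts on $X$ through $G_{\mathrm{ad}}$. By adjunction we may assume that $\G$ is adjoint. By the K\"unneth formula we may then assume that $S$ is connected.

The complex $\RHom_G(D,D)$ is perfect over $\Lambda T_\ell$, acting through the second argument. By Theorem \ref{thm:disj} it is a projective $\Lambda T_\ell$-module in degree $0$. Hence $\RHom_G(D,C)$ is a free $\Lambda$-module in degree $0$. Its rank is $h_0$ by Theorem \ref{thm:lu}(i).

The trace of an endomorphism of a perfect complex of $\Lambda G$-modules is divisible by $|G|$. So $(f,g)\mapsto\mathrm{Tr}(gf)/|G|$ is a $\Lambda$-valued pairing between $\Hom(D,C)$ and $\Hom(C,D)$. Let $\pi^*:C\to D$ be the pull-back, so that $\pi\pi^*=|T_\ell|$. For $0\leq i<h_0$ and $1\leq j\leq h_0$, the pairing of $F^{\delta i}\pi$ with $\pi^*F^{\delta j}$ is
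\[
|T_\ell|\cdot|X^{F^{\delta(i+j)}}|\,/\,|G|.
\]
By Theorem \ref{thm:lu}(ii) this is zero for $i+j<h_0$ and is a unit for $i+j=h_0$. The matrix of these pairings is therefore invertible. So the $F^{\delta i}\pi$ span a direct summand of rank $h_0$, which must be all of $\Hom(D,C)$.
\end{proof}

Let $s\in I$, and put $I'=I\sm\{s\}$ and $V=U_{I'}\cap L_I$. By (\ref{eq:quot}), the space $\Hc^{i-2}(X_{I'},K)\otimes\Hc^2(\Gm)$ is a quotient of $\Hc^i(X_I,K)^V$. The action of $\cH_I$ on these quotients defines a ring homomorphism
\[
\rho_s:\cH_I\longrightarrow\cH_{I'}.
\]
If $s\in I_j$, it sends $F_j$ to $q^{\delta_j}$ times the action of $F^{\delta_j}$ on $X_{I_j\sm\{s\}}$. It does not change the other generators.

Let $\cH_I^{\mathrm{mid}}\subset K\cH_I$ be the ideal of elements that act by zero outside degree $|I|$. It is the tensor product of the ideals $\cH_{I_j}^{\mathrm{mid}}$. It is killed by every $\rho_s$, because the quotient above vanishes for $i=|I|$.

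\begin{lem}\label{lem:leaf}
Assume that $S$ has one of the types \textup{(\ref{eq:list})}. Every non-empty connected set $S_0\subset S$ has a node $s$ with the following property. For each connected $J$ with $s\in J\subset S_0$, the map $\rho_s:\cH_J\to\cH_{J\sm\{s\}}$ is surjective and its kernel lies in $\cH_J^{\mathrm{mid}}$.
\end{lem}

\begin{proof}
According to the type of $S_0$, take the node containing:
\begin{itemize}
\item $\alpha_1$ in the split types A, B, C, D, F$_4$, G$_2$, and in type ${}^2$D$_4$;
\item $\alpha_n$ in type E$_n$, and $\alpha_2$ in type ${}^2$E$_6$;
\item the $F$-fixed simple root in types ${}^2$A$_3$, ${}^2$A$_5$ and ${}^3$D$_4$.
\end{itemize}
In each case $J\sm\{s\}$ is either empty, or connected with $F$ of the same order on its simple roots as on those of $J$. So $\rho_s$ is surjective. Moreover $J\sm\{s\}$ contains every proper subset of $J$ that has one of the types in Theorem \ref{thm:lu}(iv). By Theorem \ref{thm:lu}(iii), every eigenvalue of $X_J$ outside the middle degree therefore occurs on $\Hc^\bullet(X_{J\sm\{s\}},K)\otimes\Hc^2(\Gm)$. This gives the assertion on the kernel.
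\end{proof}

\subsection{The contribution of $P$}

\begin{prop}\label{prop:P}
If $S$ has one of the types \textup{(\ref{eq:list})}, then $\Hom_G(P,\Hc^i(X,\Lambda))$ is torsion-free for all $i$.
\end{prop}

The stratification of $\overline X$ filters $P$, with quotients $\bigoplus_{|I|=m}\R_I^GD_I[m]$. This gives an $F^\delta$-equivariant spectral sequence, whose abutment in total degree $a$ is $\Hom_G(P,\Hc^{r+a}(X,\Lambda))$. By (\ref{eq:adj}), the Leray filtration and Proposition \ref{prop:frob}, its first page in total degree $a$ is
\[
\bigoplus_I\Hom_{L_I}\big(D_I,C^{U_I}[r-|I|+a]\big)=\bigoplus_I\cH_I\otimes\Hc^{r-|I|+a}(\Gm^{S\sm I}).
\]
The K\"unneth basis of $\Hc^\bullet(\Gm^{S\sm I})$ is indexed by the subsets $A\subset S\sm I$, which record the factors $\Hc^2(\Gm)$. Thus $E_1$ is a sum of copies of $\cH_I$ indexed by the pairs $(I,A)$ of disjoint subsets of $S$. The pair $(I,A)$ has degree $|A|$.

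\begin{lem}\label{lem:d1}
The only non-zero components of $d_1$ go from $(I,A)$ to $(I\sm\{s\},A\cup\{s\})$ with $s\in I$. Each of them is a multiple of $\rho_s$ by a unit of $\Lambda$.
\end{lem}

\begin{proof}
Keep the notation $I'$ and $V$, and put $n=r-|I|+a$. The component of $d_1$ from $I$ to $I'$ is composition with the connecting morphism of $\cT$ on $X(c_I)\cup X(c_{I'})$. This union is induced from $L_I$. So the connecting morphism is induced from a morphism
\[
\gamma:\R_{I'}^{L_I}D_{I'}\longrightarrow D_I[2].
\]

By Proposition \ref{prop:frob}, a morphism $D_I\to C^{U_I}[n]$ factors through step $n$ of the Leray filtration. Compose it with $\gamma$ and apply (\ref{eq:adj}). The complex $\RHom(D_{I'},C_I^V)$ lies in degrees $1$ and $2$, so the steps below $n$ contribute nothing. The composite therefore lies in
\[
\Hom(D_{I'},C_I^V[2])\otimes\Hc^n(\Gm^{S\sm I})=\cH_{I'}\otimes\Hc^2(\Gm)\otimes\Hc^n(\Gm^{S\sm I}).
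\]
So our component has the form $d\otimes\mathrm{id}$, where $d:\cH_I\to\cH_{I'}$ is the corresponding map for the group $\bL_I$. By the definition of $\rho_s$ we have $d(g)=\rho_s(g)d(1)$. It remains to show that $d(1)\in\Lambda^\times$. For this we may assume that $I=S$.

Let $X^+\subset Z$ be the open set where $x_t\neq0$ for all $t\neq s$. Let $j:X\to X^+$ be the inclusion, and let $i:X_{I'}\to X^+$ be the boundary component contained in $\V_{I'}$. On this component, $\gamma$ comes from the third arrow of the triangle
\[
i^!j_!\cF_S[r]\longrightarrow i^!\cT\longrightarrow\cF_{I'}[r-1]\longrightarrow i^!j_!\cF_S[r+1].
\]
By Theorem \ref{thm:tilt}(ii), the complex $i^!\cT$ is concentrated in degree $1-r$. Hence $\cF_{I'}$ surjects onto the second cohomology sheaf of $i^!j_!\cF_S$, which is $i^*\R^1j_*\cF_S$.

The trace $\cF_S\to\Lambda$ is a surjection of tamely ramified local systems. It therefore induces a surjection from $i^*\R^1j_*\cF_S$ onto $i^*\R^1j_*\Lambda=i^!\Lambda[2]\simeq\Lambda$. We obtain an $L_{I'}$-equivariant surjection $\cF_{I'}\to\Lambda$. It is a unit times the trace, because $L_{I'}$ permutes the connected components of $Y_{I'}$ transitively. Consequently the composite
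\[
D_{I'}[-2]\xrightarrow{\ \gamma\ }D\xrightarrow{\ \pi\ }C\longrightarrow\Rgc(X^+,\Lambda)
\]
is, up to a unit, $\pi_{I'}$ followed by the Gysin map of $i$.

The \'etale map $X^+\to V\backslash X^+=X_{I'}\times\mathbb{A}^1$ sends $X_{I'}$ isomorphically onto the zero section. The Gysin map of the zero section is inverse to the trace isomorphism $\Rgc(X_{I'}\times\mathbb{A}^1,\Lambda)\simeq C_{I'}[-2]$. So $d(1)$ acts on $\Hc^\bullet(X_{I'},K)$ as a unit of $\Lambda$. Since $\cH_{I'}$ acts faithfully, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:P}]
For $S_1\subset S$, we say that a complex has \emph{shape $S_1$} if it is a sum of copies of $\cH_I$ indexed by the pairs $(I,A)$ of disjoint subsets of $S_1$, with a differential as in Lemma \ref{lem:d1}. We claim that its cohomology is free over $\Lambda$, and is spanned over $K$ by classes of elements of the ideals $\cH_I^{\mathrm{mid}}$.

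We use induction on $|S_1|$, the empty case being clear. Choose a node $s$ in a component of $S_1$ as in Lemma \ref{lem:leaf}. The terms with $s\notin I\cup A$ form a direct summand of shape $S_1\sm\{s\}$, to which the induction applies. In the complementary summand, $\rho_s$ maps the terms with $s\in I$ onto the terms with $s\in A$. That summand is thus quasi-isomorphic to the subcomplex formed by the kernels.

Let $J$ be the component of $I$ containing $s$, and let $N_J=\ker(\rho_s:\cH_J\to\cH_{J\sm\{s\}})$. The kernel on the term $(I,A)$ is $N_J\otimes\cH_{I\sm J}$. As $N_J\subset\cH_J^{\mathrm{mid}}$, it is killed by $\rho_t$ for every $t\in J$. So the differential preserves $J$, and it preserves the set of neighbours of $J$ that lie in $A$. Fix these two data, and let $S_2$ be the set of nodes of $S_1$ that are neither in $J$ nor adjacent to $J$. The corresponding summand is a shift of the tensor product of the free module $N_J$ with a complex of shape $S_2$. The claim follows by induction.

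It follows that $E_2$ is free over $\Lambda$. It also follows that each eigenvalue of $F^\delta$ on $E_2$ in degree $a$ occurs on some space
\[
\Hc^{|I|}(X_I,K)\otimes\Hc^{r-|I|+a}(\Gm^{S\sm I})\subset\Hc^{r+a}(X,K)^{U_I}.
\]
By Theorem \ref{thm:lu}(i), different degrees of $E_2$ have no eigenvalue in common. So the further differentials vanish over $K$, and hence over $\Lambda$. The abutment is an iterated extension of free modules, and is therefore free.
\end{proof}

\section{Cuspidal composition factors of the torsion}\label{sec3}

In \S\S\ref{sec:ggg}--\ref{sec:vis} we assume that $p$ is good and that $r\geq2$. We also assume that $\G$ is either $\mathrm{GL}_n$, or simple adjoint and not of type A.

\subsection{Generalised Gelfand-Graev representations}\label{sec:ggg}

We refer to \cite{Lu3,Ta} for the following construction. Fix a non-degenerate invariant rational bilinear form $\kappa$ on the Lie algebra $\g$. Let $\oo$ be a nilpotent $G$-orbit in $\g^F$. Its weighted Dynkin diagram assigns a \emph{degree} to each root, and $\oo$ has a representative $e\in\g_{-2}$. Let $\U_{\geq i}$ be the product of the root subgroups of degree at least $i$. Then $\varphi=\kappa(e,-)$ is a linear form on $\g_2\simeq\U_{\geq2}/\U_{\geq3}$, and we put
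\[
\Gamma_\oo=\mathrm{Ind}_{U_{\geq2}}^G(\psi\circ\varphi).
\]
This projective module is a sum of $q^{\dim\g_1/2}$ copies of Kawanaka's representation. We are free to conjugate $\varphi$ by the rational points of the Levi subgroup of degree $0$. We write $\dim\oo$ for the dimension of the geometric orbit.

The next lemma is a rational version of an argument of Geck and Malle \cite{GM1}.

\begin{lem}\label{lem:ggg}
The characters of the $\Gamma_\oo$ form a basis of the class functions supported on unipotent elements. If $\oo$ contains an $L_I$-orbit $\oo'$ of the Lie algebra of $\bL_I$, then the character of $\R_I^G\Gamma_{\oo'}$ is a non-zero multiple of that of $\Gamma_\oo$, plus a combination of those of the $\Gamma_{\oo''}$ with $\dim\oo''>\dim\oo$.
\end{lem}

\begin{proof}
Transport the characters to $\g^F$ by a Kawanaka isomorphism \cite{Ta}. The characters of $\Gamma_\oo$ and of $\R_I^G\Gamma_{\oo'}$ are both induced from the function $\psi(\kappa(e,-))$ on $\g_{\geq2}^F$, where the grading is defined by a rational cocharacter $\mu$ for which $e$ has weight $-2$. For the first, $\mu$ is the Dynkin cocharacter. For the second, it is the Dynkin cocharacter in $\bL_I$ plus a large multiple of a suitable central cocharacter of $\bL_I$.

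With the appropriate sign convention, the Fourier transform of such a function is a non-zero multiple of
\[
y\longmapsto\#\{g\in G\mid g\cdot y\in e+\g_{\geq-1}\}.
\]
The action of $t^2\mu(t)$ contracts $e+\g_{\geq-1}$ to $e$, and it preserves each geometric nilpotent orbit. So every nilpotent element of $e+\g_{\geq-1}$ has $e$ in the closure of its orbit.

Let $\mathbf{Q}$ be the unipotent group with Lie algebra $\g_{\geq1}$. We have $[\g,e]\cap\g_{\geq-1}=[\g_{\geq1},e]$, and the orbit of $e$ is separable. Hence $\mathbf{Q}\cdot e$ is open in $\G\cdot e\cap(e+\g_{\geq-1})$, and by contraction the two are equal. The stabiliser of $e$ in $\mathbf{Q}$ is connected, again by contraction. So the rational points of this intersection all lie in $\oo$.

Thus on nilpotent elements, both Fourier transforms are non-zero multiples of the characteristic function of $\oo$, plus functions supported on orbits of larger dimension. Both assertions follow from this triangularity.
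\end{proof}

\subsection{Distinguished orbits}

We call $\oo$ \emph{$F$-distinguished} if it does not meet the Lie algebra of any $\bL_I$ with $I\neq S$. The centraliser of $e$ then contains no non-central split torus. So the reductive part of its identity component is a torus.

We call $\oo$ \emph{covered} if $\Hom_G(\Gamma_\oo,M)=0$ for every strongly cuspidal module $M$ over $k$ or $K$. We will use the following criterion.

\begin{lem}\label{lem:cover}
Let $\Psi$ be a free set at a node $s$, and put $I=S\sm\{s\}$. Let $\N$ be the product of the root subgroups of $\U_I$ whose roots are not in $\Psi$. Suppose that every root of $\N$ has degree at least $2$, and that $\varphi$ vanishes on those of degree $2$. Then $\oo$ is covered.
\end{lem}

\begin{proof}
The character $\psi\circ\varphi$ is trivial on $N\subset U_{\geq2}$. So if $\Hom_G(\Gamma_\oo,M)\neq0$, then $M^N\neq0$. The characters of the abelian group $U_I/N$ come from the forms supported on $\Psi$. Hence $M_\lambda\neq0$ for some free form $\lambda$.
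\end{proof}

\begin{prop}\label{prop:cases}
If the type is not in the list \textup{(\ref{eq:list})}, then every $F$-distinguished orbit is covered. In the first seven types of the list there is at most one exception.

In types $\mathrm{G}_2$, $\mathrm{F}_4$, $\mathrm{E}_8$, the exceptions lie in the geometric orbit $\mathrm{G}_2(a_1)$, $\mathrm{F}_4(a_3)$, $\mathrm{E}_8(a_7)$ respectively. All rational orbits in it are covered, except possibly two orbits $\oo_1$ and $\oo_2$. The groups of rational components of their centralisers have orders $(n_1,n_2)=(2,3)$, $(3,4)$, $(5,6)$ respectively.
\end{prop}

\begin{proof}
Centralisers and weighted diagrams are taken from \cite[\S13.1]{Ca}.

\smallskip
\emph{Classical types.} In types A$_n$ and ${}^2$D$_n$, including ${}^2\mathrm{A}_3={}^2\mathrm{D}_3$, Lemma \ref{lem:ex}(a) and (b) give a free set with $\N=1$. So every orbit is covered.

In the other types, let $m$ be the largest part of the Jordan type of $\oo$, and let $s$ contain $\alpha_1$. We apply Lemma \ref{lem:ex}(a), with $J$ given by the Levi subgroup of a maximal rational isotropic subspace. In types B, C, D the roots of $\N$ are among $\varepsilon_1$, $2\varepsilon_1$ and the $\varepsilon_1+\varepsilon_j$. For the unitary group in $n$ variables, they are the $\varepsilon_1-\varepsilon_j$ with $j>n/2$ and their images under $F$. For an $F$-distinguished orbit they all have degree at least $m-1$. So $\oo$ is covered if $m\geq4$.

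An $F$-distinguished orbit has distinct parts in the unitary case. It has odd parts in the orthogonal case and even parts in the symplectic case, each of multiplicity at most $2$. With $m\leq3$, and with $\mathrm{C}_2=\mathrm{B}_2$, only the following cases remain.
\begin{itemize}
\item $(3,2)$ in ${}^2$A$_4$. In Lemma \ref{lem:ex}(b), the only root of $\N$ is the highest root, of degree $4$. So the orbit is covered.
\item $(3,3,1)$ in B$_3$. In Lemma \ref{lem:ex}(c), the roots of $\N$ are $\varepsilon_1+\varepsilon_2$, of degree $4$, and $\varepsilon_1+\varepsilon_3$, of degree $2$. Conjugating by the $\mathrm{SL}_2(q)$ of $\alpha_1$, we can make $\varphi$ vanish on the latter. So the orbit is covered.
\item $(3,2,1)$ in ${}^2$A$_5$. This is a single rational orbit.
\item $(3,1,1)$ in B$_2$ and $(3,3,1,1)$ in D$_4$. In each case there are two rational orbits, and one of them meets a proper standard Levi subalgebra.
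\end{itemize}

\emph{Types ${}^3$\textup{D}$_4$ and \textup{G}$_2$.} The regular orbits are covered by Lemma \ref{lem:ex}(a) with $J=\{s\}$. In ${}^3$D$_4$, the orbit $(5,3)$ is covered by the free set of Lemma \ref{lem:ex}(e), since the roots of $\N$ have degree at least $4$. For the remaining orbit $(3,3,1,1)$, the form $\varphi$ is a generic tensor at the node $\{\alpha_2\}$. There are two rational orbits, according to the action of $F$ on the two summands. One of them is covered by Lemma \ref{lem:ex}(e).

For G$_2(a_1)$, the form $\varphi$ is a binary cubic with three distinct roots. The rational orbits correspond to the cycle types of $F$ on these roots. By Lemma \ref{lem:ex}(d), only a transposition and a $3$-cycle remain. Their centralisers in $\mathfrak{S}_3$ have orders $2$ and $3$.

\smallskip
\emph{Type \textup{F}$_4$.} Take $s=\{\alpha_4\}$ and $J=\{\alpha_3,\alpha_4\}$ in Lemma \ref{lem:ex}(a). Every root of $\N$ is at least $\alpha_2+\alpha_3+\alpha_4$. This root has degree at least $4$ for the orbits F$_4$, F$_4(a_1)$ and F$_4(a_2)$, which are therefore covered.

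For F$_4(a_3)$, only $\alpha_2$ has a non-zero label, and $\varphi$ is a pencil of conics with four base points. The component group $\mathfrak{S}_4$ is the symmetric group of these points \cite{WY}. Unless $F$ acts on them as a $3$-cycle or a $4$-cycle, the pencil contains a pair of rational lines. The roots of degree $2$ involving $\alpha_1$ correspond to one member of the pencil, and we can conjugate so that this member is $x_1x_2$. Then $\varphi$ vanishes on all these roots except $\alpha_1+\alpha_2+\alpha_3$. So $\oo$ is covered by Lemma \ref{lem:ex}(c). The two remaining cycle types have centralisers of orders $3$ and $4$.

\smallskip
\emph{Types \textup{E}$_n$ and ${}^2$\textup{E}$_6$.} Put $\beta=\alpha_2+\alpha_4+\alpha_5+\dots+\alpha_n$. In the split case we use Lemma \ref{lem:ex}(a) with $s=\{\alpha_n\}$ and $J=S\sm\{\alpha_2\}$. In type ${}^2$E$_6$ we use Lemma \ref{lem:ex}(b) with $s=\{\alpha_2\}$ and $J$ of type ${}^2$D$_4$. In both cases, every root of $\N$ is at least $\beta$ or its image under $F$. The table lists the orbits whose reductive centraliser is toral, by the degree of $\beta$.
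\begin{center}
\begin{tabular}{c|p{72mm}|c|c}
 & degree at least $4$ & degree $3$ & degree $2$\\ \hline
E$_6$ & E$_6$, E$_6(a_1)$, E$_6(a_3)$, D$_5$, D$_5(a_1)$ & A$_4+$A$_1$ & D$_4(a_1)$\\
E$_7$ & E$_7$, E$_7(a_i)$ for $1\leq i\leq5$, E$_6(a_1)$ & & A$_4+$A$_1$\\
E$_8$ & E$_8$, E$_8(a_i)$ for $1\leq i\leq6$, E$_8(b_i)$ for $4\leq i\leq6$, D$_7(a_1)$, E$_6(a_1)+$A$_1$, D$_5+$A$_2$ & D$_7(a_2)$ & E$_8(a_7)$
\end{tabular}
\end{center}
By Lemma \ref{lem:cover}, only the last column needs attention.

In E$_7$, the orbit A$_4+$A$_1$ has two rational forms, and one of them meets a proper standard Levi subalgebra. In split E$_6$, the component group $\mathfrak{S}_3$ of D$_4(a_1)$ acts on the two-dimensional torus of the centraliser by its reflection representation. Only the twist by a $3$-cycle is anisotropic.

In ${}^2$E$_6$, the form $\varphi$ of D$_4(a_1)$ is a pencil of Hermitian $3\times3$ matrices. The rational orbits correspond to the cycle types of $F$ on its three singular members. The roots of degree $2$ involving $\alpha_2$ correspond to one member of the pencil. If some singular member is rational, we conjugate it to this position and into the $2\times2$ block given by $\Psi_J$. Then Lemma \ref{lem:cover} applies. Only the $3$-cycle remains.

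For E$_8(a_7)$, only $\alpha_5$ has a non-zero label, and $\varphi$ is a four-dimensional space of alternating forms in five variables. Up to scalars it contains five forms of rank $2$, and the component group $\mathfrak{S}_5$ is their symmetric group \cite{WY}. The roots of degree $2$ involving $\alpha_8$ correspond to one member of this space. If one of the five forms is rational, we can conjugate so that $\varphi$ vanishes on all these roots except $\alpha_5+\alpha_6+\alpha_7+\alpha_8$. That root lies in $\Psi_J$, so Lemma \ref{lem:cover} applies. The cycle types with no fixed point are $(5)$ and $(3,2)$. Their centralisers have orders $5$ and $6$.
\end{proof}

\subsection{Strongly cuspidal modules}\label{sec:vis}

We need one multiplicity formula, from \cite[\S11]{Lu3}, \cite[\S3]{GM2} and \cite[\S\S14--15]{Ta}. Let $\chi$ be an irreducible character. Among the geometric orbits containing some $\oo$ with $\langle\Gamma_\oo,\chi\rangle\neq0$, there is a unique one $\mathcal{O}$ of maximal dimension. Suppose that $\mathcal{O}$ is even, so that the $\Gamma_\oo$ are exactly Kawanaka's representations. Then
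\begin{equation}\label{eq:mult}
\sum_{\oo\subset\mathcal{O}^F}\frac{\langle\Gamma_\oo,\chi\rangle}{|A(\oo)^F|}=\frac1{n_\chi}.
\end{equation}
Here $A(\oo)$ is the component group of the centraliser, and $n_\chi$ is the denominator of the degree polynomial of $\chi$.

\begin{prop}\label{prop:vis}
Let $M$ be a strongly cuspidal simple $kG$-module in a unipotent block. Then the type is in the list \textup{(\ref{eq:list})}, and $\Hom_G(P,M)\neq0$.
\end{prop}

\begin{proof}
Let $\mathcal{E}$ be the space of unipotently supported class functions that are orthogonal to every $\R_I^G\Gamma_{\oo'}$ with $I\neq S$, and to every $\Gamma_\oo$ with $\oo$ covered. It contains the restriction $f$ of the Brauer character of $M$ to the unipotent elements. By Corollary \ref{cor:strong}(ii), it also contains the restriction $\chi^u$ of each cuspidal constituent $\chi$ of $\Hc^r(X,K)$.

Let $f'$ be a non-zero element of $\mathcal{E}$, and let $\oo$ have maximal dimension subject to $\langle\Gamma_\oo,f'\rangle\neq0$. By Lemma \ref{lem:ggg} such an orbit exists and is $F$-distinguished. It is not covered, so it is one of the exceptions of Proposition \ref{prop:cases}. Thus an element of $\mathcal{E}$ is determined by its pairings with these exceptions. Since $f\neq0$, the type is in the list (\ref{eq:list}).

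We claim that $f=\sum m_j\chi_j^u$, where the $\chi_j$ are cuspidal constituents of $\Hc^r(X,K)$ and the $m_j$ are non-negative and not all zero. In the first seven types we have $\dim\mathcal{E}\leq1$. So $f=m\chi^u$ for any cuspidal constituent $\chi$, and $m=f(1)/\chi(1)>0$.

In the last three types, let $\chi_1$ and $\chi_2$ be the two characters named in Theorem \ref{thm:lu}(iv). Their degree polynomials have denominators $n_1$ and $n_2$ \cite[\S13.9]{Ca}. By the above, the orbit $\mathcal{O}$ of $\chi_j$ is the one containing $\oo_1$ and $\oo_2$. So (\ref{eq:mult}) reads
\[
\frac{\langle\Gamma_{\oo_1},\chi_j\rangle}{n_1}+\frac{\langle\Gamma_{\oo_2},\chi_j\rangle}{n_2}=\frac1{n_j}.
\]
The multiplicities are non-negative integers, and neither of $n_1,n_2$ divides the other. Hence $\langle\Gamma_{\oo_i},\chi_j\rangle=\delta_{ij}$. The claim then holds with $m_j=\dim\Hom_G(\Gamma_{\oo_j},M)$.

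The character of $\Rgc(Y,K)$ is $\sum_\theta R_c(\theta)$. It is supported on unipotent elements, and its scalar product with each $\chi_j$ is $(-1)^r$. So $\RHom_G(\Rgc(Y,\Lambda),M)$ has Euler characteristic $(-1)^r\sum m_j\neq0$. As $M$ lies in a unipotent block, we get $\RHom_G(D,M)\neq0$. Finally, $M$ is cuspidal, so the terms with $I\neq S$ in the filtration of $P$ do not contribute. Therefore $\Hom_G(P,M)=\RHom_G(D[r],M)\neq0$.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $\G$ be a connected reductive group for which $p$ is good. Then $\Hc^\bullet(X,\mathbb{Z}_\ell)$ is torsion-free for every prime $\ell\neq p$.
\end{thm}

\begin{proof}
It is enough to work over $\Lambda$. We use induction on $r$, noting that $p$ is good for every Levi subgroup. For $r\leq1$, the variety $X$ is a point or a smooth irreducible affine curve, and the result is clear. By the K\"unneth formula we may assume that $S$ is connected. We may then take $\G$ as in the beginning of this section.

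Suppose that the torsion of some $\Hc^i(X,\Lambda)$ has a composition factor $M$. It lies in a unipotent block, and it is strongly cuspidal by Corollary \ref{cor:strong}(i). By Proposition \ref{prop:vis}, the type is in the list (\ref{eq:list}) and $\Hom_G(P,M)\neq0$. As $P$ is projective, $\Hom_G(P,\Hc^i(X,\Lambda))$ has non-zero torsion. This contradicts Proposition \ref{prop:P}.
\end{proof}

To reach bad characteristic we use Eteve's local constancy theorem \cite{Et3}. Let $\G$ have connected centre, and fix $q$ and $\ell$. The theorem provides an integer $n\geq1$ with the following property. For every prime power $q'\equiv q\pmod{\ell^n}$, the categories of unipotent $\mathbb{F}_\ell$-representations of $G$ and of the group $G'$ of the same type over $\mathbb{F}_{q'}$ are equivalent. Moreover the equivalence preserves the unipotent parts of the complexes $\Rgc(Y(\dot w),\mathbb{F}_\ell)$.

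\begin{thm}\label{thm:bad}
Let $p$ be arbitrary, and let $\ell\neq p$ be a prime not dividing $|T_c|$. Then $\Hc^\bullet(X,\mathbb{Z}_\ell)$ is torsion-free.
\end{thm}

\begin{proof}
We may assume that $\G$ is simple and adjoint. By Dirichlet's theorem we can take $q'$ to be a good prime. We mark with a prime the objects attached to $G'$. As $\ell$ divides neither $|T_c|$ nor $|T'_c|$, we have $C=D$ and $C'=D'$. So the equivalence matches $\Hc^i(X,k)$ with $\Hc^i(X',k)$.

By \cite{Et1}, the sum $Q$ of the unipotent tilting representations is a projective generator of the unipotent blocks. Its class is an integral combination, with coefficients $a_w$, of the classes of the unipotent parts of the $\Rgc(Y(\dot w),\Lambda)$. Let $Q'$ be the projective $\Lambda G'$-module whose reduction corresponds to that of $Q$. Its class is given by the same coefficients $a_w$.

By Theorem \ref{thm:lu}(i), the space $\Hom_G(KQ,\Hc^\bullet(X,K))$ has dimension
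\[
\sum_w a_w\sum_{\chi\text{ unipotent}}|\langle R_c(1),\chi\rangle|\,\langle R_w(1),\chi\rangle.
\]
This number is the same for $G'$, by \cite[Theorem 4.23]{Lu2}. By Theorem \ref{thm:main} for $G'$, it is the dimension of $\Hom_{G'}(Q',\Hc^\bullet(X',k))$. By the equivalence, it is also the dimension of $\Hom_G(Q,\Hc^\bullet(X,k))$. The universal coefficient theorem now shows that $\Hom_G(Q,\Hc^\bullet(X,\Lambda))$ is torsion-free. Since $Q$ is a projective generator, $\Hc^\bullet(X,\Lambda)$ is torsion-free.
\end{proof}

Under the assumptions of either theorem, $\Hc^i(X,k)$ is the reduction of a lattice in the representation computed by Lusztig. By Poincar\'e duality, the groups $\mathrm{H}^i(X,\mathbb{Z}_\ell)$ are torsion-free as well. For the covering $Y$ we obtain the following.

\begin{cor}\label{cor:Y}
Let $\G$ be quasi-simple, in any characteristic $p$.
\begin{itemize}
\item[(i)] If $\ell\neq p$ does not divide $|T_c|$, then $\Hc^\bullet(Y,\Lambda)b'$ is torsion-free.
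\item[(ii)] In types $\mathrm{F}_4$ and $\mathrm{E}_8$, the module $b\Hc^\bullet(Y,\Lambda)b'$ is torsion-free for every $\ell\neq p$.
\end{itemize}
\end{cor}

\begin{proof}
In (i) we have $\Hc^\bullet(Y,\Lambda)b'=\Hc^\bullet(X,\Lambda)$, and Theorem \ref{thm:bad} applies. In (ii), the order of $T_c$ is $\Phi_{12}(q)$ or $\Phi_{30}(q)$. Every prime divisor of these numbers is a Coxeter prime, and for such primes the result is in \cite{Du2,DR}.
\end{proof}

\begin{rmk}\label{rmk:open}
It is natural to expect that $\Hc^\bullet(Y,\mathbb{Z}_\ell)$ is always torsion-free. We have not proved this. For $Y$, the analogue of Lemma \ref{lem:free} produces a Kummer covering of $X_I$ to which the action of $L_I$ need not lift, and the induction stops there. For $X$ itself, two cases are not settled here. One is that of bad $p$ and a divisor $\ell$ of $|T_c|$ which is not a Coxeter prime. The other is that of the Ree groups ${}^2$F$_4$, which fall outside our setting.
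\end{rmk}

\end{document}
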